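\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pred}{Proposition}
\newtheorem{sle}{Corollary}
\newcommand{\dvo}{\noindent{\it Proof}}
\newcommand{\kon}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\title{On a Problem of Enriques and a Question of Kulikov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Zariski, a general curve of genus $>6$ has no map onto the line with solvable monodromy group. Let $X$ be a product of any number of very general curves of genus $\geq 13$. We prove that the monodromy group of a generically finite dominant rational map from $X$ to any variety has no non-trivial solvable normal subgroup. Thus the function field of $X$ cannot be obtained by radicals from any proper subfield containing $\C$. We also give a negative answer to a question of Kulikov: there are diffeomorphic surfaces of general type whose $m$-canonical discriminant curves form a Zariski pair for every $m\geq 5$.
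\end{abstract}

\section*{Introduction}

Let $f:X\dashrightarrow Y$ be a dominant rational map of irreducible complex varieties of the same dimension. The {\it monodromy group} of $f$ is the Galois group of the normal closure of $\C(X)$ over $\C(Y)$. It is solvable if and only if the rational functions on $X$ can be expressed by radicals in terms of those on $Y$. We say that $X$ is {\it rationally uniformized by radicals} if it has a map $X\dashrightarrow\PP^{\dim X}$ with solvable monodromy group.

Every smooth projective surface can be presented as a multiple plane by a generic projection. The monodromy group is then the full symmetric group, and Kulikov \cite{Kul} proved that in a wide range of cases the covering is determined by its discriminant curve. Other presentations of the same surface may have much smaller groups, and it is an old problem whether a solvable group can always be reached.

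For curves this problem was posed by Enriques in 1897. Zariski \cite{Zar} showed that a general curve of genus $g>6$ is not rationally uniformized by radicals. It is now known that an indecomposable map from a general curve of genus $\geq 4$ to $\PP^1$ has alternating or symmetric monodromy group (\cite{GN}, \cite{GM}, \cite{GS}). These proofs compare the number of branch points, given by Hurwitz's formula, with the number of moduli. For a rational map of surfaces the birational invariants of the source do not bound the branch curve, and this comparison breaks down. Pirola and Schlesinger \cite{PS} pointed out that it was not known whether every variety of dimension $\geq 2$ is rationally uniformized by radicals. For a product of two very general curves, the possible {\it targets} of rational maps were studied in \cite{BP} and \cite{LP}.

We call curves $C_1,\dots,C_n$ of genera $g_1,\dots,g_n$ {\it very general} if the corresponding point of $\mathcal M_{g_1}\times\dots\times\mathcal M_{g_n}$ lies on no proper closed subvariety defined over $\Qb$. Our main result is the following.

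\begin{thm}
Let $X=C_1\times\dots\times C_n$, $n\geq 1$, be a product of very general curves of genera $g_i\geq 13$, and let $f:X\dashrightarrow Y$ be a dominant rational map to a variety of dimension $n$. Then the monodromy group of $f$ has no non-trivial solvable normal subgroup.
\end{thm}

Nothing is assumed about $Y$, the degree of $f$, or its branch locus.

\begin{sle}
The field $\C(X)$ is not a finite solvable extension of any proper subfield containing $\C$. In particular, $X$ is not rationally uniformized by radicals. For $n=2$, the surface $X$ is not birational to a multiple plane with solvable monodromy group.
\end{sle}

Products of curves also settle the question with which \cite{Kul} ends. Kulikov asks whether diffeomorphic (resp.\ homeomorphic) surfaces of general type, embedded by the $m$th canonical class, give diffeomorphic (resp.\ homeomorphic) pairs $(\PP^2,B)$, where $B$ is the discriminant curve of a generic projection. Both versions have a negative answer.

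\begin{thm}
For every prime $\ell\geq 11$ there are diffeomorphic surfaces $S_1$, $S_2$ with ample canonical class, $K^2=2(\ell-3)^2$ and $\chi(\mathcal O)=(\ell-3)^2/4$, having the following property. Let $m\geq 5$, and let $B_i$ be the discriminant curve of a generic projection of the $m$-canonical image of $S_i$. Then the pairs $(\PP^2,B_1)$ and $(\PP^2,B_2)$ are not homeomorphic.
\end{thm}

Both theorems fall short of the strongest statements one could hope for. Theorem 1 is false if some $g_i\leq 6$, because $C_i$ then has a map of degree $\leq 4$ to $\PP^1$, and we do not decide the range $7\leq g_i\leq 12$. We also do not prove Zariski's conjecture that a very general curve of large genus is not even {\it dominated} by a solvable covering of the line (see \cite{PS}). The diffeomorphism in Theorem 2 reverses the complex orientations, and the oriented form of Kulikov's question on diffeomorphic surfaces is not answered here.

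To prove Theorem 1 we decompose the holomorphic $1$-forms of one factor $C_i$ according to the characters of an abelian normal subgroup of the monodromy group. Suitable exterior products of the resulting eigenforms have to come from $X$, and $X$ has too few holomorphic forms for them to be non-zero. It follows that the eigenforms come either from a curve or from a symmetric surface in an abelian variety isogenous to the Jacobian $J(C_i)$. Both possibilities are excluded by infinitesimal arguments.

Two of these arguments adapt known ideas. Lemma 3 is the vector bundle argument of Green and Lazarsfeld on the quadrics through a curve (see \cite{Laz}). Proposition 1 uses the adjoint forms of Collino, Pirola and Zucconi (\cite{CP}, \cite{PZ}), in the spirit of \cite{Pir}. The surfaces of Theorem 2 are Beauville surfaces. Their topological rigidity is due to Catanese \cite{Cat}, and the change of orientation by conjugating one factor is well known (see \cite{Kot}).

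Section 1 contains the infinitesimal tools. Theorem 1 is proved in section 2, and Theorem 2 in section 3.

\section{Auxiliary results.}

{\bf 1.1.} In sections 1 and 2 the curves $C_1,\dots,C_n$ are as in Theorem 1, and $H_i=H^1(C_i,\C)$. By a {\it diagram} we mean a finite collection of smooth connected projective varieties, morphisms between them and actions of finite groups on them, which includes the curves $C_i$.

\begin{lem}
Every diagram is the fibre over a point $o$ of a smooth projective family of diagrams over a smooth irreducible variety $U$, such that:

$(i)$ generically finite morphisms keep their degrees, and faithful actions remain faithful, on all fibres;

$(ii)$ the Kodaira--Spencer map $(\xi_1,\dots,\xi_n):T_uU\to\bigoplus_i H^1(T_{C_{i,u}})$ is surjective for all $u\in U$;

$(iii)$ the image of $\pi_1(U,o)$ is Zariski dense in $\prod_i Sp(H_i)$.
\end{lem}

\dvo. The diagram is defined over a subfield $k\subset\C$ finitely generated over $\Qb$. Spread it out over a smooth $\Qb$-variety $U_0$ with function field $k$, and put $U=U_0\otimes\C$. The inclusion $k\subset \C$ gives a point $o\in U$ which lies in every non-empty open set defined over $\Qb$. So we may shrink $U_0$ at will, and this gives $(i)$.

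Since the curves are very general, the classifying map from $U_0$ to the product of the moduli stacks is dominant. After shrinking it is smooth, which is $(ii)$. By dominance, the image of $\pi_1(U,o)$ has finite index in the product of the mapping class groups. Hence its image has finite index in $\prod Sp(2g_i,\mathbb Z)$, which gives $(iii)$. \kon

We shall enlarge the diagram, and choose a new $U$, whenever a new variety or morphism appears. The word {\it module} will mean a representation of $\pi_1(U,o)$. Pull-backs and group actions in the diagram are homomorphisms of modules. By $(iii)$, the modules
$$H_I=\bigotimes_{i\in I}H_i,\qquad I\subset\{1,\dots,n\},$$
are irreducible and pairwise non-isomorphic. In particular, each $J(C_i)$ is simple.

For $t\in T_uU$ we write $t\cdot$ for the derivative $H^{a,b}\to H^{a-1,b+1}$ of the Hodge structure of a fibre. It is the cup product with the Kodaira--Spencer class, and it commutes with pull-backs and group actions.

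\medskip\noindent
{\bf 1.2.} Let $C$ be a non-hyperelliptic curve. For $x\in C$, evaluation at $x$ in a local coordinate defines $\mathrm{ev}_x\in H^0(K_C)^*=H^1(\mathcal O_C)$ and the Schiffer variation $\xi_x\in H^0(2K_C)^*=H^1(T_C)$. The $\xi_x$ span $H^1(T_C)$, and
\begin{equation}\label{schiffer}
\xi_x\cdot\alpha=\alpha(x)\,\mathrm{ev}_x\qquad\mbox{for }\alpha\in H^0(K_C).
\end{equation}
Thus the kernel of $\xi_x$ is $H^0(K_C-x)$, and no non-zero form is killed by all of $H^1(T_C)$. Conversely, by Max Noether's theorem, no non-zero element of $H^1(T_C)$ kills all of $H^0(K_C)$.

\begin{lem}
Let $\xi:T\to H^1(T_C)$ and $w:T\to H^0(K_C)$ be linear maps, with $\xi$ surjective. If $\xi(t)\cdot w(t')=\xi(t')\cdot w(t)$ for all $t,t'\in T$, then $w=0$.
\end{lem}

\dvo. Let $\xi(t)=\xi_x$ and $\xi(t')=\xi_y$, where $y\neq x$. By (\ref{schiffer}),
$$w(t')(x)\,\mathrm{ev}_x=w(t)(y)\,\mathrm{ev}_y.$$
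The functionals $\mathrm{ev}_x$ and $\mathrm{ev}_y$ are independent, so $w(t)(y)=0$. As $y$ is arbitrary, $w(t)=0$. The vectors $t$ lying over Schiffer variations span $T$. \kon

\begin{lem}
Let $E$ be a curve of genus $h$ and gonality $\geq 7$. Let $\eta$ be a non-trivial line bundle with $2\eta\sim\Delta$, where $\Delta\geq 0$ is a reduced divisor, and put $L=K_E+\eta$. Then $L$ is very ample. If $\lambda\in H^0(2L)^*$ and the bilinear form $(s,s')\mapsto\lambda(ss')$ on $H^0(L)$ has rank one, then its kernel is $H^0(L-y)$ for some $y\in E$.
\end{lem}

\dvo. The gonality is at most $(h+3)/2$, and by \cite{CM} it is at most $\Cliff(E)+3$. Hence $h\geq 11$ and $\Cliff(E)\geq 4$. We claim that
\begin{equation}\label{tri}
h^1(L-T)=0\quad\mbox{for every divisor $T\geq 0$ of degree $\leq 3$.}
\end{equation}
Otherwise $T\sim\eta+T'$ with $T'\geq 0$, and so $2T\sim 2T'+\Delta$. These divisors have degree $\leq 6$, hence they are equal. Since $\Delta$ is reduced, $\Delta=0$ and $T=T'$. Then $\eta$ is trivial, a contradiction. By (\ref{tri}), $L$ is very ample, and $\gamma:=h^0(L)=h-1+\deg\eta\geq h-1$.

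By Serre duality, $\lambda$ is the class of an extension
$$0\longrightarrow K_E-L\longrightarrow F\longrightarrow L\longrightarrow 0$$
whose coboundary map $H^0(L)\to H^0(L)^*$ is the given bilinear form. Therefore $h^0(F)=\gamma-1$. By Nagata's theorem \cite{Nag}, $F$ has a line subbundle $M$ with
$$\deg M\geq(\deg F-h)/2=(h-2)/2>3.$$
The quotient is $K_E-M$. Putting $\Cliff(M)=\deg M-2h^0(M)+2$, we obtain
\begin{equation}\label{cl}
\gamma-1\leq h^0(M)+h^1(M)=h+1-\Cliff(M).
\end{equation}
Thus $\Cliff(M)\leq 3<\Cliff(E)$, so $h^0(M)\leq 1$ or $h^1(M)\leq 1$. The first alternative would give $\Cliff(M)\geq\deg M>3$. Hence $h^1(M)\leq 1$.

Since $\deg M>0\geq\deg(K_E-L)$, the map $M\to L$ is non-zero, and $M=L-T$ with $T\geq 0$. By Riemann--Roch, $h^0(M)=\gamma-\deg T+h^1(M)$. So (\ref{cl}) gives
$$\deg T\leq 1+2h^1(M)\leq 3.$$
Now (\ref{tri}) gives $h^1(M)=0$, and then $\deg T\leq 1$. The extension splits over $L-T$, which means that $\lambda$ vanishes on $H^0(2L-T)$. As $\lambda\neq 0$, the divisor $T$ is a point $y$, and the kernel of the form contains the hyperplane $H^0(L-y)$. \kon

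\noindent
{\bf 1.3.} Let $C$ be one of the curves $C_i$, and let $A$ be an abelian variety isogenous to $J(C)$. Let $S'\subset A$ be an irreducible surface with $-S'=S'$. Let $\mu:S\to S'$ be a resolution of singularities such that $-1$ lifts to an involution $\iota$ of $S$. A form $\omega$ on $S$ is called {\it odd} if $\iota^*\omega=-\omega$.

\begin{pred}
The surface $S$ carries a non-zero odd holomorphic $2$-form.
\end{pred}

\dvo. Assume the contrary. Use the isogeny to identify $H^1(A,\C)$ with $H^1(C,\C)$. This module is irreducible, so $\mu^*$ embeds it in $H^1(S,\C)$. We regard $W=H^0(K_C)$ as a space of odd $1$-forms on $S$, and $C$ as a canonical curve in $\PP(W^*)=\PP(T_0A)$.

The forms of $W$ generate a subsheaf $\mathcal W\subset\Omega^1_S$ of rank two, which is locally free outside a finite set $\Sigma$. For $s\notin\Sigma$, the fibre of $\mathcal W$ at $s$ is a two-dimensional quotient of $W$. It defines a line $l_s\subset\PP(W^*)$. For general $s$ this line is the projectivized tangent plane of $S'$ at $\mu(s)$, and $l_{\iota(s)}=l_s$.

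{\it Step 1: for general $s$, the line $l_s$ does not meet $C$.} Suppose that it does. The curve $C$ is an intersection of quadrics, so for general $s$ the set $l_s\cap C$ consists of $k$ points, where $k=1$ or $2$. This gives an $\iota$-invariant rational map from $S$ to the symmetric power $C^{(k)}$.

If this map were constant, a non-zero constant vector field on $A$ would be tangent to $S'$. Then $S'$ would be invariant under an algebraic subgroup of $A$ of positive dimension, which is impossible because $A$ is simple of dimension $>2$. So the map is not constant. Since $C^{(k)}$ embeds in $J(C)$, we can pull back a non-zero $\iota$-invariant holomorphic $1$-form $\theta$ to $S$. As $\mathcal W$ has rank two, $\theta\wedge\alpha\neq 0$ for some $\alpha\in W$. This is an odd $2$-form, contrary to the assumption.

{\it Step 2: choice of a point of $C$.} For $x\in C$ put $W_x=H^0(K_C-x)$, and let $\mathcal W_x\subset\mathcal W$ be the subsheaf generated by $W_x$. The two sheaves coincide at $s\notin\Sigma$ if and only if $x\notin l_s$. By Step 1, the closed set $\{s\notin\Sigma\mid l_s\cap C\neq\emptyset\}$ contains only finitely many irreducible curves. For each of them, at most two points $x\in C$ lie on $l_s$ for all of its points $s$. Choose $x$ different from all these points. Then $\mathcal W_x=\mathcal W$ outside a finite set.

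{\it Step 3: deformation.} Include $\mu$, $\iota$ and the isogeny in the diagram, and choose $t\in T_oU$ inducing the Schiffer variation $\xi_x$ of $C$. The corresponding deformation of $S$ gives an $\iota$-equivariant extension
$$0\longrightarrow\mathcal O_S\longrightarrow\mathcal E\longrightarrow\Omega^1_S\longrightarrow 0,$$
in which the constant sections of $\mathcal O_S$ are invariant. Its coboundary map is $t\cdot$. By (\ref{schiffer}), a form $\alpha\in W$ lifts to a section of $\mathcal E$ if and only if $\alpha\in W_x$. In that case it has a unique odd lift $\widetilde\alpha$.

The exterior product of three such lifts is an odd section of $\det\mathcal E=K_S$, hence zero. Therefore the lifts generate a subsheaf $\widetilde{\mathcal W}_x\subset\mathcal E$ of rank at most two. It is torsion free and maps onto the rank two sheaf $\mathcal W_x$, so it maps isomorphically.

Now take $\beta\in W\setminus W_x$. By Step 2, $\beta$ is a section of $\mathcal W_x$ outside a finite set, so there it lifts to $\mathcal E$. Since $\mathcal E$ is locally free, the lift extends to all of $S$. Hence $\beta\in W_x$, a contradiction. \kon

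\section{Proof of Theorem 1.}

{\bf 2.1.} Let $G$ be the monodromy group of $f$, and let $G_0\subset G$ be the subgroup fixing $\C(X)$. Then $G_0$ contains no non-trivial normal subgroup of $G$. By equivariant resolution, the normal closure of $\C(X)$ over $\C(Y)$ has a smooth projective model $Z$ on which $G$ acts and for which $\pi:Z\to X$ is a morphism. We identify forms and cohomology classes on $X$ with their pull-backs to $Z$. The trace of a holomorphic form is holomorphic, so
\begin{equation}\label{inv}
H^0(Z,\Omega^j)^{G_0}=H^0(X,\Omega^j),\qquad H^1(Z,\C)^{G_0}=H_1\oplus\dots\oplus H_n .
\end{equation}
By Lemma 1$(i)$, the same holds for all fibres of the family.

Assume that the theorem is false. Then $G$ has a normal subgroup $V\neq 1$ which is an elementary abelian $p$-group for some prime $p$. For a character $\chi$ of $V$ put
$$e_\chi=\frac{1}{|V|}\sum_{v\in V}\chi(v)^{-1}v .$$
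The group $G_0$ permutes the characters of $V$. Let $G_\chi\subset G_0$ be the stabilizer of $\chi$. We say that a vector $\omega$ in a representation of $G$ has {\it type $\chi$} if $e_\chi\omega=\omega$ and $\omega$ is $G_\chi$-invariant.

\begin{lem}
The vectors of type $\chi$ are exactly the vectors $e_\chi\omega_0$, where $\omega_0$ is $G_0$-invariant.
\end{lem}

\dvo. Since $e_\chi$ commutes with $G_\chi$, the vector $e_\chi\omega_0$ has type $\chi$. Conversely, let $\omega$ have type $\chi$, and put $\omega_0=\sum_{\sigma\in G_0/G_\chi}\sigma\omega$. The summands are eigenvectors of $V$ with pairwise distinct characters, so $e_\chi\omega_0=\omega$. \kon

The ratios of the holomorphic $1$-forms on $C_i$ generate $\C(C_i)$. As $V\not\subset G_0$, the group $V$ cannot fix all holomorphic $1$-forms of $X$. So, after renumbering the curves, there is a character $\chi\neq 1$ with $e_\chi H_1\neq 0$. We fix it from now on. Since $H_1$ is irreducible, $e_\chi$ is injective on $H_1$. Put
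$$W=e_\chi H^0(K_{C_1})\subset H^0(Z,\Omega^1),$$
and let $r$ be the rank of the subsheaf of $\Omega^1_Z$ generated by $W$.

The group $\Gamma=VG_\chi$ acts on $e_\chi H_1$ by a character of order $p$, which equals $\chi$ on $V$ and is trivial on $G_\chi$. Denote its kernel by $\Gamma_0$.

\begin{lem}
If $p$ is odd, then $r=1$. If $p=2$, then $r\leq 2$.
\end{lem}

\dvo. Put $j=2$ if $p$ is odd, and $j=3$ if $p=2$. Then $\chi^j$ and $\chi$ generate the same group, so they have the same stabilizer in $G_0$. Hence, for $\alpha_1,\dots,\alpha_j\in W$, the form $\omega=\alpha_1\wedge\dots\wedge\alpha_j$ has type $\chi^j$. By Lemma 4 and (\ref{inv}), its class lies in the submodule
$$e_{\chi^j}\Bigl(\bigoplus_{|I|=j}H_I\Bigr)\subset H^j(Z,\C).$$
It also lies in the image of the module $\Lambda^j(e_\chi H_1)\simeq\Lambda^jH_1$ under the cup product. By Lemma 1$(iii)$, no $H_I$ with $|I|\geq 2$ is a constituent of $\Lambda^jH_1$. So the two submodules intersect in zero, and $\omega=0$. \kon

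\noindent
{\bf 2.2.} {\it The case $p=2$, $r=2$.} Here $e_\chi$ has rational coefficients, so $e_\chi H_1$ is a rational Hodge substructure of $H^1(Z)$. It corresponds to a quotient $A$ of the Albanese variety of $Z$, isogenous to $J(C_1)$. The group $\Gamma$ acts on $A$ by affine maps with linear part $\pm1$, and $\Gamma_0$ acts by translations. Divide $A$ by these translations and choose the origin suitably. Then $\Gamma_0$ acts trivially and the other elements of $\Gamma$ act as $-1$.

Since $r=2$, the image of $Z$ is a surface $S'\subset A$ with $-S'=S'$. Let $\mu:S\to S'$ and $\iota$ be as in 1.3. Changing the model $Z$, we may assume that $Z\to S$ is a morphism. It embeds the cohomology of $S$ in that of $Z$, and it takes odd forms to forms of type $\chi$. By Lemma 4 and (\ref{inv}), the odd holomorphic $2$-forms of $S$ lie in the $(2,0)$-part of
\begin{equation}\label{odd}
e_\chi\Bigl(\bigoplus_{i<j}H_i\otimes H_j\Bigr)\simeq\bigoplus_{(i,j)\in J}H_i\otimes H_j .
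\end{equation}
Here $J$ is the set of pairs $i<j$ for which $e_\chi(H_i\otimes H_j)\neq 0$. Note that $j\geq 2$ for all these pairs. Include $Z\to S\to A$ and $\iota$ in the diagram. Then (\ref{odd}) is an isomorphism of variations of Hodge structure, and the statement about odd forms holds on every fibre.

\begin{pred}
The surface $S$ carries no non-zero odd holomorphic $2$-form.
\end{pred}

\dvo. We vary $C_2,\dots,C_n$ and keep $C_1$ fixed. By Lemma 1$(ii)$, there is a submanifold $U'\subset U$ through $o$, isomorphic to a ball, over which $C_1$ is constant and each map $\xi_j$, $j\geq 2$, is still surjective at every point. The family of abelian varieties is constant over $U'$. So, if $\mathcal S\to U'$ is the family of the surfaces $S_u$, we obtain a holomorphic map $\mu:\mathcal S\to A$ with $\mu\circ\iota=-\mu$.

Let $\Phi$ be the pull-back to $\mathcal S$ of a holomorphic $3$-form on $A$. Fix $u\in U'$ and put $T=T_uU'$. For $t\in T$, contract $\Phi$ with a lift of $t$ and restrict the result to $S_u$. This gives an odd holomorphic $2$-form $\omega(t)$, which does not depend on the lift because $\dim S_u=2$. There is an exact sequence
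$$0\to\Lambda^2T^*\otimes\Omega^1_{S_u}\to\bigl(\Omega^3_{\mathcal S}|_{S_u}\bigr)/\bigl(\Lambda^3T^*\otimes\mathcal O_{S_u}\bigr)\to T^*\otimes K_{S_u}\to 0,$$
and $\omega$ is the image of the section $\Phi$ of the middle term. Hence the coboundary of $\omega$ vanishes, that is,
\begin{equation}\label{kos}
t\cdot\omega(t')=t'\cdot\omega(t)\qquad\mbox{for all }t,t'\in T.
\end{equation}
Write $\omega(t)=\sum\omega_{ij}(t)$ according to (\ref{odd}). The component of (\ref{kos}) in $H_i^{1,0}\otimes H_j^{0,1}$ is
$$(1\otimes\xi_j(t))\,\omega_{ij}(t')=(1\otimes\xi_j(t'))\,\omega_{ij}(t).$$
Applying an arbitrary linear functional to the first factor and using Lemma 2, we get $\omega_{ij}=0$. Thus $\omega=0$ for all $u$ and all $\Phi$.

It follows that $d\mu$ has rank exactly two at every point of $\mathcal S$ where its restriction to the fibre has rank two. By the constant rank theorem, $\mu$ maps a neighbourhood in $\mathcal S$ of a general point of $S=S_o$ into $S'$. Since $\mathcal S$ is connected, $\mu(\mathcal S)\subset S'$. Composing $\mu$ with the inverse of $S\to S'$, we obtain a meromorphic map $\mathcal S\dashrightarrow S$ which is the identity on a dense open subset of $S_o$. Pulling back by this map, we extend every holomorphic $2$-form $\omega'$ on $S$ to a closed holomorphic $2$-form on $\mathcal S$. Hence $t\cdot\omega'=0$ for all $t\in T_oU'$.

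If $\omega'$ is odd, write $\omega'=\sum\omega'_{ij}$ as before. Then $(1\otimes\xi)\,\omega'_{ij}=0$ for every $\xi\in H^1(T_{C_j})$, and so $\omega'=0$. \kon

Propositions 1 and 2 contradict each other, so this case does not occur.

\medskip\noindent
{\bf 2.3.} From now on $r=1$. By the Castelnuovo--de Franchis theorem, $W$ is pulled back from a smooth curve $D'$ by a morphism $Z\to D'$ with connected fibres. The general fibres are the leaves of the foliation defined by any non-zero form coming from $D'$. Therefore an element of $G$ which maps $W$ into $H^0(K_{D'})$ permutes the fibres and acts on $D'$. In particular, $\Gamma$ acts on $D'$.

Put $D=D'/\Gamma_0$. The forms of $W$ descend to $D$, so $D$ has genus $\geq 2$ and $\Gamma/\Gamma_0\simeq\mathbb Z/p$ acts faithfully on $D$. Let $P\subset H^1(D,\C)$ be the $\chi$-eigenspace of this action. Its elements have type $\chi$. By Lemma 4 and (\ref{inv}), $P$ is a submodule of $\bigoplus_i e_\chi H_i$. The non-zero summands here are irreducible and pairwise non-isomorphic, and $W\subset P$. Hence there is a set $I\ni 1$ such that
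\begin{equation}\label{P}
P=\bigoplus_{i\in I}e_\chi H_i\simeq\bigoplus_{i\in I}H_i ,
\end{equation}
compatibly with the Hodge decompositions on all fibres. Put $\gamma=\sum_{i\in I}g_i$. Then
\begin{equation}\label{gam}
\dim P=2\gamma,\qquad \gamma\geq 13\,|I| .
\end{equation}

Let $\rho$ be the rank of the Kodaira--Spencer map $T_oU\to H^1(T_D)$. If $t$ is in its kernel, then $t\cdot P^{1,0}=0$, and so $\xi_i(t)=0$ for $i\in I$, by (\ref{P}) and 1.2. Therefore, by Lemma 1$(ii)$,
\begin{equation}\label{low}
\rho\geq 3\gamma-3|I| .
\end{equation}
On the other hand, suppose that the diagram includes a faithful action of a finite group on $D$, with quotient of genus $h$ and with $b$ branch points. Then the Kodaira--Spencer classes are invariant under this group, and so
\begin{equation}\label{up}
\rho\leq 3h-3+b .
\end{equation}

\noindent
{\bf 2.4.} {\it The case of odd $p$.} We first show that $\overline\chi$ lies in the $G_0$-orbit of $\chi$. For an orbit $O$ of characters, the projector $e_O=\sum_{\psi\in O}e_\psi$ commutes with $G_0$. By (\ref{inv}) it is an endomorphism of the module $\bigoplus H_i$, so it acts on $H_1$ as $0$ or $1$. The projectors of distinct orbits are orthogonal, hence only one of them is non-zero on $H_1$. But both $e_\chi H_1$ and its complex conjugate $e_{\overline\chi}H_1$ are non-zero. Thus $\overline\chi=\sigma\chi$ for some $\sigma\in G_0$.

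The space $\sigma W$ is contained in $e_{\overline\chi}H_1\subset\overline P\subset H^1(D,\C)$, so $\sigma$ acts on $D'$. It normalizes $\Gamma$ and $\Gamma_0$, it inverts $\Gamma/\Gamma_0$, and $\sigma^2\in G_\chi\subset\Gamma_0$. So the dihedral group of order $2p$ acts on $D$. The action is faithful, since it is faithful on $\mathbb Z/p$.

Let $h$ be the genus of the quotient of $D$ by the dihedral group, and let $Q_1,\dots,Q_b$ be inertia groups over the branch points. The only irreducible representation of the dihedral group containing $\chi$ is a faithful two-dimensional representation $\tau$. Its multiplicity in $H^1(D,\C)$ is $\dim P=2\gamma$. By the equivariant Hurwitz formula,
$$2\gamma=2(2h-2)+\sum_{k=1}^b\bigl(2-\dim\tau^{Q_k}\bigr)\geq 4h-4+b .$$
Together with (\ref{low}) and (\ref{up}) this gives
$$3\gamma-3|I|\leq 3h-3+b\leq 2\gamma+1 ,$$
which contradicts (\ref{gam}).

\medskip\noindent
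{\bf 2.5.} {\it The case $p=2$, $r=1$.} Put $E=D'/\Gamma$ and let $h$ be its genus. The double covering $D\to E$ is given by a non-trivial line bundle $\eta$ with $2\eta\sim\Delta$, where $\Delta$ is the branch divisor. Put $b=\deg\Delta$ and $L=K_E+\eta$. Then
$$P^{1,0}=H^0(E,L),\qquad 2\gamma=2h-2+b .$$

Suppose that $E$ has a map of degree $\leq 6$ to $\PP^1$, and include this map in the diagram. Curves of genus $h$ with such a map depend on at most $2h+7$ moduli. The curve $D$ is determined by $(E,\Delta)$ up to finitely many choices. Hence
$$3\gamma-3|I|\leq\rho\leq 2h+7+b=2\gamma+9 .$$
This gives $\gamma\leq 3|I|+9$, contrary to (\ref{gam}). So $E$ has gonality $\geq 7$, and Lemma 3 applies.

For $x\in C_1$ choose $t\in T_oU$ with $\xi_1(t)=\xi_x$ and $\xi_i(t)=0$ for $i\geq 2$. By (\ref{schiffer}) and (\ref{P}), the kernel of $t\cdot$ on $P^{1,0}$ is the hyperplane
$$P_x=H^0(K_{C_1}-x)\oplus\bigoplus_{i\in I,\ i\neq 1}H^0(K_{C_i}).$$
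The Kodaira--Spencer class $\lambda\in H^1(T_D)$ of $t$ is invariant under the involution. So it is a functional on the space of invariant quadratic differentials on $D$, which is $H^0(E,2L)$. Under Serre duality, the map $t\cdot:P^{1,0}\to P^{0,1}$ becomes the bilinear form $\lambda(ss')$. By Lemma 3, $P_x=H^0(L-y)$ for some $y\in E$.

Regard the hyperplanes $P_x$ as points of $\PP(H^0(L)^*)$. They form a canonical model of $C_1$ in a linear subspace. We have just shown that this model lies on the curve $E$ embedded by $|L|$. So the two curves coincide, and comparing their hyperplane classes we get $L\simeq K_E$. This is impossible, since $\eta$ is non-trivial.

All the cases allowed by Lemma 5 have been excluded, and Theorem 1 follows. \kon

Corollary 1 is immediate, since the monodromy group of a map of degree $>1$ is non-trivial.

\section{On Zariski's pairs}

{\bf 3.1.} Let $\ell\geq 11$ be a prime and $F$ the Fermat curve $x_1^\ell+x_2^\ell+x_3^\ell=0$. Let $v_i$ be the automorphism which multiplies $x_i$ by $e^{2\pi\sqrt{-1}/\ell}$. The $v_i$ generate a group $G\simeq\mathbb F_\ell^2$, written additively, with $v_1+v_2+v_3=0$. The elements having fixed points on $F$ are the multiples of the $v_i$.

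Choose $M\in GL(G)$ such that:

$(a)$ none of $Mv_1$, $Mv_2$, $Mv_3$ lies on any of the six lines $\langle v_j\rangle$, $\langle v_j-v_k\rangle$;

$(b)$ $(\det M)^4\neq 1$.

\noindent Condition $(a)$ can be met because $G$ contains $\ell+1\geq 9$ lines and $GL(G)$ permutes them $3$-transitively. Multiplying $M$ by a scalar $c$ multiplies $(\det M)^4$ by $c^8$, so $(b)$ can then be met as well, since $\ell-1>8$.

By $(a)$, the action $v(x,y)=(vx,(Mv)y)$ of $G$ on $F\times F$ is free. Denote the quotient by $S_M$. Its canonical class is ample. Since $g(F)-1=\ell(\ell-3)/2$, we have
$$\chi(\mathcal O_{S_M})=(\ell-3)^2/4,\qquad K^2_{S_M}=2(\ell-3)^2 .$$
Put $S_1=S_M$ and $S_2=S_{-M}$. Complex conjugation on $F$ transforms each $v\in G$ into $-v$. So the map $(x,y)\mapsto(x,\overline y)$ induces an orientation-reversing diffeomorphism $S_1\to S_2$.

\begin{lem}
The surface $S_M$ has no orientation-reversing self-homeomorphism.
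\end{lem}

\dvo. Let $\Theta$ be the Fuchsian triangle group of type $(\ell,\ell,\ell)$ which uniformizes $F/G$. Let $\theta:\Theta\to G$ be the epimorphism sending its three generating rotations to $v_1,v_2,v_3$. The kernel of $\theta$ is $N=\pi_1(F)$, and
$$\pi_1(S_M)=\{(a,b)\in\Theta\times\Theta\mid\theta(b)=M\theta(a)\}.$$
The centralizer of a non-trivial element of $\Theta$ is cyclic. Hence the elements of $\pi_1(S_M)$ with non-abelian centralizer are exactly those of $N\times 1$ and $1\times N$. So an automorphism of $\pi_1(S_M)$ preserves or interchanges these two subgroups. The quotient by either of them is $\Theta$. Therefore the automorphism has one of the forms
$$(a,b)\mapsto(u_1a,u_2b),\qquad (a,b)\mapsto(u_1b,u_2a),\qquad u_1,u_2\in\mathrm{Aut}\,\Theta .$$

Every automorphism of a triangle group is induced by an isometry of the hyperbolic plane (by \cite{Mac} and the rigidity of triangle groups). Thus $u_i$ acts on $G$ as $\varepsilon_i\sigma_i$, where $\sigma_i$ permutes $v_1,v_2,v_3$, and $\varepsilon_i=\pm1$ is the sign by which $u_i$ acts on $H_2(F,\mathbb Z)$. A homeomorphism of $S_M$ lifts to the aspherical manifold $F\times F$, and its degree is $\varepsilon_1\varepsilon_2$.

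In the second case we get $\varepsilon_2\sigma_2=\varepsilon_1M\sigma_1M$. Then $(\det M)^2=\pm1$, contrary to $(b)$.

In the first case, if $\varepsilon_1\varepsilon_2=-1$, we get $M\sigma_1M^{-1}=-\sigma_2$. The identity, a transposition and a $3$-cycle have traces $2$, $0$ and $-1$ on $G$. Comparing traces, we see that $\sigma_1$ and $\sigma_2$ are transpositions. So $\sigma_1$ fixes some $v_i$, and $Mv_i$ lies in the $(-1)$-eigenspace of $\sigma_2$. This eigenspace is one of the lines $\langle v_j-v_k\rangle$, contrary to $(a)$. \kon

\noindent
{\bf 3.2.} {\it Proof of Theorem} 2. For $m\geq 5$ the $m$-canonical maps of $S_1$ and $S_2$ are embeddings \cite{Bom}. Let $f_i:S_i\to\PP^2$ be generic projections with discriminant curves $B_i$. We use two results of \cite{Kul}.

First, by \cite[Proposition 1]{Kul}, generic morphisms of degree $d$ with discriminant curve $B$ correspond to the conjugacy classes of epimorphisms $\pi_1(\PP^2\setminus B)\to\mathfrak S_d$ with the following properties: meridians go to transpositions, the two meridians at a cusp go to non-commuting transpositions, and those at a node go to disjoint ones. Second, by \cite[Theorem 2]{Kul}, if $K_S$ is ample and $m\geq 2$, then a generic morphism given by a subsystem of $|mK_S|$ is the only generic morphism with its discriminant curve.

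Suppose that $\varphi:(\PP^2,B_1)\to(\PP^2,B_2)$ is a homeomorphism. It takes cusps to cusps, nodes to nodes, and meridians to meridians or their inverses. So the pull-back by $\varphi$ of the monodromy of $f_2$ has the properties just listed, and by uniqueness it is conjugate to the monodromy of $f_1$. Hence $\varphi$ lifts to a homeomorphism of the unramified coverings, and this extends to a homeomorphism $S_1\to S_2$ (cf.\ \cite[Proposition 8]{Kul}).

Every self-homeomorphism of $\PP^2$ preserves the orientation, because the intersection form is positive definite. Therefore the lift preserves the complex orientations. Composing it with the inverse of the diffeomorphism of 3.1, we obtain an orientation-reversing self-homeomorphism of $S_M$. This contradicts Lemma 6. \kon

By \cite[3.1]{Kul}, the degree, the genus and the number of cusps of $B_i$ depend only on $m$, $K^2$ and $\chi(\mathcal O)$. Hence $B_1$ and $B_2$ form a Zariski pair of irreducible cuspidal curves, of degree $2m(3m+1)(\ell-3)^2$.

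\medskip\noindent
{\bf 3.3.} {\bf Questions.} {\it Does Theorem 1 hold whenever all $g_i\geq 7$? Does Kulikov's question have a positive answer, for large $m$, for surfaces related by an orientation-preserving diffeomorphism?}

\end{document}
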